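# The compression theorem by zigzags

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Compression Theorem of Rourke and Sanderson: a normal vector field on $M^m\subset Q^q\times\mathbb R$, where $q>m$, can be made vertical by an isotopy. The proof gives the strong form of the theorem directly. The isotopy is $C^0$-small and relative, $M$ need not be compact, and parameters are allowed. For compact $M$ the isotopy is the flow of a single explicit vector field, and checking that it works takes one application of the chain rule.

**AMS Classification.** Primary: 57R25. Secondary: 57R40, 57R42, 57R52.

**Keywords.** Compression, normal vector field, isotopy, corrugation.

## 1 Introduction

All manifolds, maps and vector fields are smooth. A vector field is *normal* to a submanifold if it is nowhere tangent to it; no right angle is implied. The manifold $M$ may be non-compact and may have boundary. We take $Q$ to have no boundary, except in the appendix. The coordinate on $\mathbb R$ is $t$, and $u=\partial/\partial t$ is the *vertical* field on $Q\times\mathbb R$.

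Our subject is the following theorem of Rourke and Sanderson [7].

**Compression Theorem.** *Let $\alpha$ be a normal vector field on a submanifold $M^m$ of $Q^q\times\mathbb R$, where $q-m\ge1$. Then $M$ and $\alpha$ can be moved by an isotopy to a position in which $\alpha=u$.*

In the final position the projection of $M$ to $Q$ is an immersion.

Two proofs are given in [7]. The global proof lets $M$ flow along an upward-pointing extension of $\alpha$. It is short, once a general position lemma is granted, but it needs $M$ compact and does not control how far $M$ moves. The non-compact case, and the small isotopies needed to straighten several fields, come from the much harder local proof. This puts two submanifolds of $M$, the horizontal set and the downset, in general position, appeals to singularity theory, and then estimates the flow near them. See also [6; appendix 3].

The theorem also follows from Gromov's theorem on directed embeddings, which has been proved by convex integration [4; 2.4.5 (C′)], [9], by rippling [8] and by holonomic approximation [2]. There is a further proof by wrinkling [1].

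The proof given here has two steps. First we tilt the height function so that $\alpha$ can be made to point upwards. Then we slide the level sets of the new height function within themselves, so as to bend the vertical lines into fine zigzags which are nowhere tangent to $M$. Undoing the slide straightens the zigzags and carries $M$ to the required position.

Since the slide is a flow of the ambient manifold, $M$ stays embedded automatically. It is never put in general position, and there is no induction over cells, charts or directions. We need only partitions of unity, Whitney's embedding theorem, the smooth dependence of flows on parameters, and the fact that a smooth image in $\mathbb R^n$ of a manifold of dimension less than $n$ has measure zero.

The proof is in section 2. In section 3 we work out the first example, and the appendix deals with the boundary of $Q$.

**Sources.** The idea of extending $\alpha$ to an upward-pointing ambient field, and the treatment of immersions, are taken from [7]. Rapid oscillation with a prescribed average is the basic device of convex integration [4], and is known in control theory as chattering. Formula (2) below is a version, for flows, of Theillière's corrugation formula [10]. Our loops resemble the "flowers" of Eliashberg and Mishachev [3], and the splitting (1) is an elementary case of Gromov's observation that the complement of a codimension 2 subspace is ample. Corrugation has also been used recently for a different problem about embeddings, multiple disjunction [5]. What appears to be new is the tilting of the height function, and the corrugation of the ambient manifold along its level sets in place of a corrugation of $M$.

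## 2 The proof

Give $Q\times\mathbb R$ a product Riemannian metric. Any submanifold $M$ is a closed subset of some open set $W$, and any positive continuous function on $M$ extends to one on $W$. So the next statement contains the Compression Theorem. It also contains the global and local theorems [7; 2.1, 4.4] with their relative and non-compact versions.

**Theorem 2.1.** *Let $W$ be open in $Q^q\times\mathbb R$. Let $M^m$ be a submanifold which is closed in $W$ and has a normal field $\alpha$, and assume $q-m\ge1$. Let $\varepsilon$ be a positive continuous function on $W$, and let $C$ be a closed subset of $W$ such that $\alpha=u$ on $M\cap C$.*

*Then there is an isotopy of $W$, fixed near $C$ and moving each point $p$ less than $\varepsilon(p)$, and an accompanying deformation of the normal field, fixed on $M\cap C$, at the end of which the normal field is $u$.*

**Addenda.**

(i) (Parameters) *The theorem holds for a family of embeddings with normal fields, parametrised by a manifold $K^k$, provided $q-m-k\ge1$. Here $W$, $C$ and $\varepsilon$ are taken in $K\times Q\times\mathbb R$, in which $K\times M$ is embedded.*

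(ii) (Grounded fields) *If all the fields of the family are perpendicular to $M$ and never point vertically down, then $q-m\ge1$ suffices, whatever the value of $k$.*

(iii) (Immersions) *The theorem and addenda (i) and (ii) hold for immersions, with a regular homotopy in place of the isotopy.*

We prove two lemmas, one for each step.

**Lemma 2.2 (Tilting).** *Under the hypotheses of theorem 2.1 there are a function $h$ and a vector field $\beta$ on $W$ such that $dh(u)=dh(\beta)=1$, such that $\beta=u$ near $C$, and such that $(1-s)\alpha+s\beta$ is normal to $M$ for $0\le s\le1$.*

**Proof.** Choose a field of covectors $\lambda$ along $M$ with $\lambda(TM)=0$ and $\lambda(\alpha)>0$. Embed $Q$ in some $\mathbb R^n$ and, for $c\in\mathbb R^n$, put
$$h_c(x,t)=t+c\cdot x .$$
Then $dh_c(u)=1$. So $\lambda$ and $dh_c$ are linearly dependent at $p=(x,t)\in M$ only if $\lambda=\lambda(u)\,dh_c$ there. This forces $\lambda(u)\neq0$ and prescribes the orthogonal projection of $c$ to $T_xQ$. The pairs $(p,c)$ for which it happens therefore form a manifold of dimension $m+(n-q)<n$, and the projection of this manifold to $\mathbb R^n$ misses some $c$. Take $h=h_c$. Then $\lambda$ and $dh$ are independent at every point of $M$.

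It is now enough to find $\beta$, equal to $u$ near $C$, with
$$dh(\beta)=1\ \text{ on }W,\qquad \lambda(\beta)>0\ \text{ on }M .$$
The field $u$ satisfies these conditions on the open set $W-\{p\in M:\lambda(u)\le0\}$, which contains $C$. Each remaining point has a neighbourhood, disjoint from $C$, on which they can be satisfied because $\lambda$ and $dh$ are independent. The conditions are convex, so a partition of unity gives $\beta$. ∎

**Lemma 2.3 (Zigzag).** *Let $M$ be a submanifold of codimension at least 2 which is closed in $W$. Let $h$ be a function and $\beta$ a vector field on $W$, with $\beta$ normal to $M$ and $dh(\beta)=1$. Let $w$ be a vector field with compact support $S$ and $dh(w)=0$.*

*Then for each $\delta>0$ there is an isotopy $\psi_s$ of $W$, supported in $S$ and moving points less than $\delta$, such that $\beta+sw$ is normal to $\psi_s(M)$ for $0\le s\le1$.*

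**Proof.** We first write $w=w_1+\dots+w_\ell$, where each $w_j$ is supported in $S$, satisfies $dh(w_j)=0$, and has the property that
$$\beta+\tau w_j\ \text{ is normal to }M\text{ for every }\tau\in\mathbb R. \tag{1}$$

At $p\in M$ the subspace $T_pM+\mathbb R\beta$ is proper, by the codimension hypothesis. As it contains $\beta$, it cannot also contain $\ker dh$. Hence $\ker dh$ has a basis of vectors lying outside it. This is an open condition, and $M$ is closed. So near any point of $W$ there is a frame for $\ker dh$ whose members lie outside $TM+\mathbb R\beta$ along $M$. Cover $S$ by finitely many such neighbourhoods, cut $w$ up by a partition of unity, and expand each piece in its frame. The resulting terms are the $w_j$.

Next choose functions $f_1,\dots,f_\ell$ on $\mathbb R/\mathbb Z$ with *disjoint supports*, each with integral 1. Let $F=(F_1,\dots,F_\ell)$ be periodic functions with $F_j'=f_j-1$. For $N>0$ let $\varphi_s$ be the flow of
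$$Z=\frac1N\sum_j F_j(Nh)\,w_j , \tag{2}$$
and put $\psi_s=\varphi_s^{-1}$. This isotopy is supported in $S$ and moves points by $O(1/N)$. It remains to show that, for large $N$, the vector $d\varphi_s(\beta+sw)$ never lies in $TM$. Outside $S$ this vector is $\beta$, so we need only consider points $p\in S$.

For $a\in\mathbb R^\ell$ let $p\mapsto E(p,a)$ be the time one map of the field $\sum a_jw_j$. Then $E$ is smooth, $E(p,0)=p$, and $\partial E/\partial a_j=w_j$ at $a=0$. Since $h$ is constant along the trajectories of $Z$,
$$\varphi_s(p)=E(p,a),\qquad\text{where } a=sF(\theta)/N\ \text{ and }\ \theta=Nh(p).$$
Since $dh(\beta+sw)=1$, the chain rule gives
$$d\varphi_s(\beta+sw)=dE_{(p,a)}\big(\beta+sw,\ sF'(\theta)\big). \tag{3}$$

Regard the right side of (3) as a continuous function of independent variables $(p,s,\theta,a)$, with values in $TW$. This function does not involve $N$. At $a=0$ its value is
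$$\beta+sw+s\sum_j\big(f_j(\theta)-1\big)w_j\;=\;\beta+s\sum_j f_j(\theta)\,w_j .$$
At most one $f_j(\theta)$ is non-zero, so by (1) this vector is not in $TM$. Now $TM$ is closed in $TW$, and $(p,s,\theta)$ ranges over the compact set $S\times[0,1]\times\mathbb R/\mathbb Z$. So the function avoids $TM$ for all sufficiently small $a$. As $F$ is bounded, $a=sF(\theta)/N$ is sufficiently small once $N$ is large. ∎

**Proof of theorem 2.1.** Take $h$ and $\beta$ from lemma 2.2 and deform $\alpha$ linearly to $\beta|M$. The field $w=u-\beta$ vanishes near $C$ and has $dh(w)=0$. If its support is compact, then lemma 2.3 finishes the proof, because $\beta+w=u$. This can be arranged whenever $M$ is compact, by first adding to $C$ the complement of a relatively compact open neighbourhood of $M$.

In general we use two moves. Call a field *scattered* if it is the sum of a locally finite family of fields with disjoint compact supports. Lemma 2.3 holds for scattered fields, with $\delta$ any positive continuous function: apply it to each summand separately, and combine the isotopies, whose supports are disjoint.

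Choose a proper function $r\colon W\to\mathbb R$, and a function $\chi$ on $\mathbb R$ which is 0 near the even integers and 1 near the odd integers. Then $w'=\chi(r)w$ and $w''=w-w'$ are both scattered. Apply the lemma to $M$, $\beta$ and $w'$ with $\delta=\varepsilon/2$, obtaining $\psi_s$. Then apply it to $\psi_1(M)$, $\beta+w'$ and $w''$ with $\delta=(\varepsilon\circ\psi_1^{-1})/2$. The normal field ends as $\beta+w'+w''=u$. Each point $p$ moves less than $\varepsilon(p)$, and neither move changes anything near $C$. ∎

**Proofs of the addenda.** For (i), run the proof on $K\times M\subset K\times Q\times\mathbb R$, using only vectors tangent to the slices $\{\kappa\}\times Q\times\mathbb R$. Such a vector is tangent to $K\times M$ exactly when it is tangent to the copy of $M$ in its slice. In lemma 2.2 the covectors are restricted to the slices, and the dimension count becomes $k+m+(n-q)<n$. In lemma 2.3 we use frames for the part of $\ker dh$ tangent to the slices, and these exist for the same reason as before. All the flows then preserve the slices.

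For (ii), note that the bound on $k$ was used only to find $h$ and local solutions for $\beta$. Take $h=t$ and $\lambda=\langle\hat\alpha,\cdot\,\rangle$, where $\hat\alpha=\alpha/|\alpha|$. On the bisector $\hat\alpha+u$, both $dh$ and $\lambda$ take the value $1+\langle\hat\alpha,u\rangle$, which is positive. Extending the bisector locally and rescaling gives the local solutions.

For (iii), attach an open collar to any boundary of $M$. The immersion then extends to a local diffeomorphism $W\to Q\times\mathbb R$, where $W$ is a neighbourhood of $M$ in the normal bundle in which $M$ is closed. Pull back $u$, the metric and the functions $h_c$ to $W$. The proof applies to this $W$ without change, and the isotopy of $M$ in $W$ projects to the required regular homotopy. For a family, do the same with the immersion of $K\times M$ in $K\times Q\times\mathbb R$. ∎

**Remark 2.4.** The multi-compression theorem [7; 4.5] is deduced in [7] from the statements just proved. So are the addenda (ii) and (v) to [7; 4.4], which allow one dimension less when $M$ has relative boundary. Those deductions are unaffected and we do not repeat them.

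There is one more statement in [7] outside the range $q-m\ge1$: for compact $M$ with a grounded field, $q=m$ is allowed, although the isotopy cannot in general be small. Here the global flow of [7] is the right tool. Construct $\beta$ as in (ii), equal to $u$ outside a compact set, and let $M$ flow along $\beta$. The field stays normal and $t$ increases at unit speed, so $M$ eventually lies where $\beta=u$.

## 3 An example

We apply the construction to a sloping line in $\mathbb R^3$ whose normal field twists once around it. This is also the first example in [7; section 3].

Take $Q=\mathbb C$, $M=\{(t,t):t\in\mathbb R\}$ and $h=t$, and write horizontal vectors as complex numbers. Let $v=e^{i\sigma(t)}$, where $\sigma=0$ for $t\le0$ and $\sigma=2\pi$ for $t\ge1$. The field $\beta=u+1-v$ is congruent to $-v$ modulo $TM$. It is therefore normal and turns once around $M$, and it is vertical unless $0<t<1$.

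Here $w=v-1$, and two terms suffice for (1):
$$w_1=A(1+i)v,\qquad w_2=B(1-i)v,\qquad A,B=\tfrac12(1-\cos\sigma\pm\sin\sigma).$$
These fields depend only on $t$, so the flow translates each level. (Cutting them off far from $M$ makes no difference.) The final curve $\psi_1(M)$ projects to the plane curve
$$z(t)=t-\frac1N\big(F_1(Nt)\,w_1+F_2(Nt)\,w_2\big),$$
and
$$z'(t)=v\,\big[\,1-f_1(Nt)A(1+i)-f_2(Nt)B(1-i)\,\big]+O(1/N).$$

The bracket always lies on one of the two lines $1+\mathbb R(1\pm i)$, and these stay at distance at least $1/\sqrt2$ from the half-line $(-\infty,0]$. So for large $N$ the curve $z$ is immersed and its tangent makes one full turn, as $v$ does. Up to regular homotopy, the twist in the field has become a single curl in the projection.

## A Appendix: the boundary of $Q$

Suppose that $Q$ has boundary, and put $\partial W=W\cap(\partial Q\times\mathbb R)$. We assume that $M$ meets $\partial W$ transversely, in a codimension 0 submanifold of $\partial M$. In addendum (ii) we also take $\alpha$ to be tangent to $\partial W$ there. The proof goes through provided that $\beta$ and the $w_j$ are tangent to $\partial W$, since then all the flows exist and preserve the boundary.

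In lemma 2.2, transversality shows that $\lambda$ is non-zero on $T\partial W$. So the dimension count applies also to $M\cap\partial W\subset\partial Q\times\mathbb R$, where $m$ and $q$ are each reduced by one. Choose $c$ outside both of the resulting sets of measure zero. The local solutions for $\beta$ can then be taken tangent to $\partial W$. Hence $\beta$ and $w=u-\beta$ are tangent to $\partial W$, as are $w'$ and $w''$.

In lemma 2.3, let $p\in M\cap\partial W$ and $P=T_pM+\mathbb R\beta$. The subspace $P\cap T_p\partial W$ contains $\beta$ and has dimension $m<q$. So, as before, $\ker dh\cap T_p\partial W$ has a basis $e_1,\dots,e_{q-1}$ of vectors outside $P$. Complete it to a basis of $\ker dh$ by a vector $e_q$, adding $e_1$ to $e_q$ if this is needed to make $e_q\notin P$. Extend the basis to a local frame in which $e_1,\dots,e_{q-1}$ are tangent to $\partial W$. Use frames with this last property also at the points of $\partial W-M$. Since $w$ is tangent to $\partial W$, its $e_q$-coefficient vanishes along $\partial W$. Therefore every $w_j$ is tangent to $\partial W$. ∎
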